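\documentclass[10pt,reqno,a4paper]{article}
\usepackage{a4wide,mathtools,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\J}[2]{{}^{#1}\mathbb{J}^{#2}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sg}{\mathsf{g}}

\title{The Weyl calculus on vector bundles in the full H\"ormander range}
\author{Claude}
\date{Autonomous unpublished manuscript}

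\begin{document}
\maketitle

\begin{abstract}
We prove that the geodesic Weyl calculus on vector bundles over a pseudo-Riemannian manifold, or over any manifold with a torsion-free connection, is closed under composition for symbols of type $(\rho,\delta)$ whenever $0\le\delta\le\rho\le1$, $\rho>0$ and $\delta<1$. This range is optimal. The star product of Andersson, Moser, Oancea, Paganini and Schmid was constructed for $(\rho,\delta)=(1,0)$, and Safarov's scalar composition theorem requires $\rho>1/3$ and $\delta<\rho$. We expand the star product to all orders, with the same remainder classes as in flat space, and show that its coefficients can be written without explicit factors of the momentum. We also prove the Calder\'on--Vaillancourt theorem in the whole range. The main tool is a normal form of Kashiwara--Vergne type for small geodesic polygons.
\end{abstract}

\paragraph*{Keywords:} Weyl quantization, star product, H\"ormander classes, holonomy, $L^2$-boundedness.
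\paragraph*{MSC 2020:} Primary: 58J40; Secondary: 35S05, 53B05, 53D55, 81Q20.

\section{Introduction}

On $\mathbb R^d$, Weyl quantization converts the composition of operators into the Moyal product of symbols. Consider symbols of type $(\rho,\delta)$: at frequency $\lambda$, a derivative in position costs $\lambda^\delta$ and a derivative in frequency gains $\lambda^{-\rho}$. For $0\le\delta\le\rho\le1$ and $\delta<1$ these symbols form an algebra, and those of order zero give bounded operators on $L^2$ \cite{CV,Hor}. Much of this range is lost when the calculus is moved to a manifold by means of charts. The classes are coordinate invariant only if $\delta\ge1-\rho$, which forces $\rho\ge1/2$.

A connection makes charts unnecessary. Covariant symbol calculi were developed by Widom \cite{Wid}, Safarov \cite{Saf} and Sharafutdinov \cite{Sha}, among others, and related formal star products by Bordemann--Neumaier--Waldmann \cite{BNW}. For the geodesic midpoint quantization, Karasev--Osborn \cite{KO} and Derezi\'nski--Latosi\'nski--Siemssen \cite{DLS} gave integral formulas for the scalar star product, and the latter authors expanded it to fourth order. Andersson--Moser--Oancea--Paganini--Schmid \cite[Thm.~3.1, Prop.~3.3]{AMOPS} constructed the star product for vector bundles and expanded it to third order. Their symbols are of type $(1,0)$.

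The best result on other types known to us is due to Safarov, who measures regularity in position by horizontal derivatives. His composition theorem for scalar symbols of type $(\rho,\delta)$ holds if $\delta<\rho$ and $\rho>1/2$, and for torsion-free connections if $\delta<\rho$ and $\rho>1/3$; see \cite[Sec.~8]{Saf} and \cite[Thm.~3.7]{MS}. The same thresholds appear in the recent boundedness theorems of G\'omez Cobos--Ruzhansky \cite{GR}. The number $1/3$ has a simple origin. The kernels live at distance $\lambda^{-\rho}$ from the diagonal, and curvature adds a cubic term of size $\lambda^{1-3\rho}$ to the phase of the composition integral. For $\rho\le1/3$, composition was known for flat connections, when one factor is of type $(1,0)$, and for symbols built from functions of $|p|$ on a compact Riemannian manifold \cite[Cor.~4.6]{MS}. In the last case McKeag--Safarov use the functional calculus of the Laplacian. They observe that the terms of growing order in the composition formula cancel, and they ask for a direct proof \cite[Rems.~3.8 and~4.7]{MS}.

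We show that curvature imposes no threshold. For every torsion-free connection, all vector bundles with connections, and all $(\rho,\delta)$ with
\begin{equation}\label{eq:range}
0\le\delta\le\rho\le1,\qquad \rho>0,\qquad \delta<1,
\end{equation}
the star product preserves symbols of type $(\rho,\delta)$, and each order of its expansion gains a factor $\lambda^{-(\rho-\delta)}$ (Theorem~\ref{thm:star}). Operators of order zero are locally bounded on $L^2$, including at the endpoint $\delta=\rho$ (Theorem~\ref{thm:L2}). The range \eqref{eq:range} cannot be enlarged, and with torsion the composition theorem can fail for every $\rho<1/2$.

The proof rests on two identities. By the Ricci identity, a symbol with controlled horizontal derivatives is also regular under infinitesimal holonomy rotations of the momentum. By the first Bianchi identity, such rotations suffice to remove all nonlinear terms from the phase: they turn the sides of a small geodesic polygon into the sides of a flat one. For symmetric spaces, a statement of this kind was proved by Rouvi\`ere \cite{Rou}, following the method of Kashiwara--Vergne for Lie groups \cite{KV}. We prove a version for arbitrary torsion-free connections at the level of Taylor series, which is enough because $\rho>0$. Our use of geodesic polygons and bundle holonomies follows \cite{KO,DLS,AMOPS}. Calculi with a similar anisotropy were constructed for hypersurfaces by Sj\"ostrand--Zworski \cite{SZ} and for Lagrangian foliations by Dyatlov--Zahl \cite{DZ}; in our setting the horizontal distribution is in general not integrable.

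\subsection*{Structure of the paper}
Section~\ref{sec:prelim} fixes the geometric notation and the symbol classes. Section~\ref{sec:star} contains the normal form and the composition theorem, and Section~\ref{sec:L2} the $L^2$ estimate. Examples, including those that prove optimality, are given in Section~\ref{sec:ex}. Two technical lemmas are proved in Appendix~\ref{app}.

\section{Geometric and analytic preliminaries}\label{sec:prelim}

\subsection{Connections and vector bundles}

Let $M$ be a smooth manifold of dimension $d$ with a torsion-free connection $\nabla$ and a smooth positive density $d\mu$. The main example is a pseudo-Riemannian manifold with its Levi-Civita connection and volume density. The density determines dual Lebesgue measures $du$ on $T_zM$ and $dp$ on $T_z^*M$. All vector bundles have finite rank and carry connections. We write $z+v:=\exp_z v$, and $\J{x}{z}$ for parallel transport from $z$ to $x$ along the short geodesic, or simply $\mathbb J$ when the points are clear.

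Our curvature convention is $R(Y,Y')=[\nabla_Y,\nabla_{Y'}]-\nabla_{[Y,Y']}$. Since there is no torsion, every tensor $\sR=\nabla^k_{Y_1\dots Y_k}R$, $k\ge0$, satisfies the first Bianchi identity
\begin{equation}\label{eq:bianchi}
\sR(t_1,t_2)t_3+\sR(t_2,t_3)t_1+\sR(t_3,t_1)t_2=0 .
\end{equation}

\subsection{Horizontal and vertical derivatives}

A vector field $Y$, a one-form $\eta$ and a section $X$ of $\End(TM)$ define the following vector fields on $T^*M$:
\[
\nabla_Y=Y^\mu\big(\partial_{z^\mu}+\Gamma^\sigma_{\mu\nu}p_\sigma\partial_{p_\nu}\big),\qquad
\partial_\eta=\eta_\mu\partial_{p_\mu},\qquad
L_X=p_\sigma X^\sigma{}_\nu\,\partial_{p_\nu}.
\]
We call $\nabla_Y$ \emph{horizontal}, $\partial_\eta$ \emph{vertical}, and any sum $\nabla_Y+L_X$ a \emph{linear vector field}. Linear vector fields are the infinitesimal automorphisms of the vector bundle $T^*M$. One has
\begin{equation}\label{eq:comm}
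\begin{aligned}
{}[\nabla_Y,\nabla_{Y'}]&=\nabla_{[Y,Y']}+L_{R(Y,Y')}, &\qquad [\nabla_Y,L_X]&=L_{\nabla_YX},\\
[L_X,L_{X'}]&=L_{[X,X']}, & [\nabla_Y,\partial_\eta]&=\partial_{\nabla_Y\eta}.
\end{aligned}
\end{equation}
Let $\cD_k$ be the $C^\infty(M)$-module spanned by products of at most $k$ horizontal vector fields. These products are not symmetrized, and $\cD_k\cD_l\subset\cD_{k+l}$. Let $\mathfrak h_k$ be the $C^\infty(M)$-module of all $X$ with $L_X\in\cD_k$. By \eqref{eq:comm}, $R(Y,Y')\in\mathfrak h_2$ and $\nabla_Y\mathfrak h_k\subset\mathfrak h_{k+1}$. Hence
\begin{equation}\label{eq:weights}
(\nabla^k_{Y_1\dots Y_k}R)(Y,Y')\in\mathfrak h_{k+2},\qquad [\mathfrak h_k,\mathfrak h_l]\subset\mathfrak h_{k+l}.
\end{equation}
Differentiating along the horizontal lift of a geodesic gives the covariant Taylor series
\begin{equation}\label{eq:taylor}
a(z+s,\mathbb Jp)\sim\sum_{k\ge0}\frac1{k!}\,s^{\mu_1}\cdots s^{\mu_k}(\nabla^ka)_{\mu_1\dots\mu_k}(z,p),
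\end{equation}
whose $k$th coefficient is given by operators in $\cD_k$.

\subsection{Symbol classes}

Let $h\in(0,1]$. Using an auxiliary Riemannian metric, put $\langle p\rangle=(1+|p|^2)^{1/2}$ and
\[
\lambda:=\langle p\rangle/h\ge1 .
\]

\begin{definition}
The class $\cS^m_{\rho,\delta}(M;E,F)$ consists of the families $a=(a_h)$ of smooth sections of $\operatorname{Hom}(E,F)$ over $T^*M$ with the following property. For every product $W$ of $k$ operators $\nabla_Y$ and $l$ operators $h\partial_\eta$,
\begin{equation}\label{eq:symbol}
|Wa|\le C\langle p\rangle^m\lambda^{\delta k-\rho l}
\end{equation}
over compact subsets of $M$, uniformly in $h$.
\end{definition}

Here $W$ acts on the components of $a$ in local trivializations. Including the bundle connections in $\nabla_Y$ gives the same class. For $(\rho,\delta)=(1,0)$ this is the class $\cS^m_h$ of \cite{AMOPS}. No regularity in $h$ is required, so we may also fix $h=1$, which gives Safarov's class \cite[Def.~3.1]{MS}. A symbol is \emph{negligible} if it lies in $h^N\cS^{-N}_{\rho,\delta}$ for every $N$. An operator is negligible if its kernel is $O(h^\infty)$ in $C^\infty(M\times M)$.

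Except in Section~\ref{sec:ex}, we always assume \eqref{eq:range}. In proofs we use $\Sigma^m:=h^{-m}\cS^m_{\rho,\delta}$, which is defined by \eqref{eq:symbol} with $\lambda^m$ in place of $\langle p\rangle^m$. We write $\|a\|_{m,k}$ for the best constant in these estimates, for products of at most $k$ operators taken from a fixed local frame. The compact subset of $M$ is suppressed, and it may be larger on the right-hand side of an inequality than on the left.

Multiplication by $p_\sigma/h$ raises the order by one. Therefore
\begin{equation}\label{eq:crude}
\text{linear vector fields map }\Sigma^m\text{ to }\Sigma^{m+\delta'},\qquad \delta':=\max(\delta,1-\rho)<1,
\end{equation}
whereas $\cD_k$ maps $\Sigma^m$ to $\Sigma^{m+k\delta}$.

\section{Weyl quantization and the star product}\label{sec:star}

\subsection{Definition of the quantization}

Fix $\tau\in[0,1]$. A pair $(x,y)$ near the diagonal can be written uniquely as $x=z-\tau u$, $y=z+(1-\tau)u$ with $u\in T_zM$ small. We call $(z,u)$ its \emph{$\tau$-coordinates}. Let $\kappa$ be a smooth nonvanishing function near the diagonal, equal to $1$ on it. Let $\chi$ be a properly supported cut-off with small support, equal to $1$ near the diagonal.

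\begin{definition}
For $a\in\cS^m_{\rho,\delta}(M;E,F)$, the operator $\Op(a)$ is defined by the following kernel with respect to $d\mu$:
\begin{equation}\label{eq:kernel}
K_a(x,y)=(\chi\kappa)(x,y)\;\J{x}{z}\,\hat a(z,u)\,\J{z}{y},\qquad
\hat a(z,u)=\int_{T^*_zM}a(z,p)\,e^{-\frac ihp\cdot u}\frac{dp}{(2\pi h)^d}.
\end{equation}
\end{definition}

The Weyl quantization of \cite{AMOPS} is the case $\tau=\frac12$, $\kappa=\Delta^{1-\gamma}$, where $\Delta$ is the Van Vleck--Morette determinant and $\gamma\in\mathbb R$. Safarov's quantizations are also of the form \eqref{eq:kernel}.

\begin{proposition}\label{prop:basic}
\begin{itemize}
\item[(i)] $\Op(a)$ and its transpose are continuous on smooth sections, with bounds polynomial in $1/h$. If $a_i\to a$ in $C^\infty(T^*M)$ and $(a_i)$ is bounded in $\cS^m_{\rho,\delta}$, then $\Op(a_i)\psi\to\Op(a)\psi$ in $C^\infty$ for each $h$ and each smooth $\psi$.
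\item[(ii)] Changing $\chi$ changes $\Op(a)$ by a negligible operator. Moreover, $\Op(a)$ is negligible if and only if $a$ is.
\end{itemize}
\end{proposition}

\begin{proof}
Substituting $y=x+u$, we see that the components of $\Op(a)\psi(x)$ are sums of integrals
\[
\iint e^{-\frac ihp\cdot u}\,a(x+\tau u,\mathbb Jp)\,\tilde\psi(x,u)\,\frac{du\,dp}{(2\pi h)^d},
\]
where $\tilde\psi$ is smooth, has compact support in $u$, and depends continuously on $\psi$. By \eqref{eq:crude}, a derivative of the amplitude in $x$ or $u$ costs at most $\lambda^{\delta'}$. For $|p|\ge1$, an integration by parts in $u$ supplies a factor $\lambda^{-1}$. This proves (i), the transpose being of the same form with $1-\tau$ in place of $\tau$.

For $|u|\ge c>0$, each integration by parts in $p$ gains $\lambda^{-\rho}|u|^{-1}$. Thus $\hat a$ is smooth, rapidly decreasing and $O(h^\infty)$ there, with all derivatives. Together with Fourier inversion this gives (ii).
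\end{proof}

\subsection{A normal form for geodesic polygons}

We treat $n\ge1$ factors at once, since long products are needed in Section~\ref{sec:L2}. Fix $\tau,\tau_1,\dots,\tau_n\in[0,1]$ and consider a chain of nearby points $x_0,\dots,x_n$. Let $(z,u)$ be the $\tau$-coordinates of $(x_0,x_n)$. Write the $\tau_j$-coordinates of $(x_{j-1},x_j)$ as
\[
\big(z_j,\J{z_j}{z}u_j\big),\qquad z_j=z+s_j,\qquad u_j,s_j\in T_zM .
\]
In flat space $u=u_1+\dots+u_n$. We now describe the corrections to this identity.

Consider polynomials in $v=(v_1,\dots,v_n)\in(T_zM)^n$ whose coefficients are smooth tensor fields on $M$. The space $\cT$ of \emph{trees} is the smallest real vector space of $TM$-valued polynomials that contains $v_1,\dots,v_n$ and contains $\sR(t_1,t_2)t_3$ whenever $t_1,t_2,t_3\in\cT$ and $\sR=\nabla^k_{t'_1\dots t'_k}R$ with $k\ge0$ and $t'_1,\dots,t'_k\in\cT$. Below, $\sR$ always denotes such an expression. Let $\cT_+$ be the span of the trees $\sR(t_1,t_2)t_3$, and let $\fH$ be the real Lie algebra generated by the endomorphisms $\sR(t_1,t_2)$.

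These spaces are graded by the degree in $v$, and a hat denotes the corresponding space of formal series. Substituting trees into a tree gives a tree, and $\fH\cT\subset\cT_+$. By \eqref{eq:weights},
\begin{equation}\label{eq:Hweight}
\text{the coefficients of an element of $\fH$ of degree $k$ lie in }\mathfrak h_k .
\end{equation}

\begin{lemma}\label{lem:trees}
For fixed $z$, the vectors $u_1,\dots,u_n$ are coordinates on the set of small chains, and $s_j=0$ at the origin. The function $u=U(z;u_1,\dots,u_n)$ is smooth, and the Taylor series of $U(z;v)$ at $v=0$ lies in $v_1+\dots+v_n+\widehat\cT_+$.
\end{lemma}

The proof is a computation in normal coordinates and is given in Appendix~\ref{app:trees}. The key algebraic fact is the following.

\begin{lemma}\label{lem:key}
$\cT_+=\fH v_1+\dots+\fH v_n$.
\end{lemma}

\begin{proof}
Let $\mathcal M$ be the right-hand side, so that $\mathcal M\subset\cT_+$. Let $\mathcal W=\{t\in\cT:\fH t\subset\mathcal M\}$. This space contains every $v_j$. If $t_1,t_2\in\mathcal W$, then by \eqref{eq:bianchi}
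\begin{equation}\label{eq:key}
\sR(t_1,t_2)t=-\sR(t_2,t)t_1-\sR(t,t_1)t_2\in\mathcal M\qquad\text{for every }t\in\cT .
\end{equation}
If also $t_3\in\mathcal W$ and $X\in\fH$, then
\[
X\,\sR(t_1,t_2)t_3=[X,\sR(t_1,t_2)]\,t_3+\sR(t_1,t_2)(Xt_3).
\]
The first term lies in $\mathcal M$ because $t_3\in\mathcal W$, and the second by \eqref{eq:key}. Thus $\sR(t_1,t_2)t_3\in\mathcal W$. Induction on the degree gives $\mathcal W=\cT$, and so $\cT_+\subset\mathcal M$.
\end{proof}

\begin{proposition}[Normal form]\label{prop:normal}
There are smooth maps $\sg_j(z,v)\in GL(T_zM)$, defined near $v=0$, such that
\begin{equation}\label{eq:normal}
U\big(z;\sg_1(z,v)v_1,\dots,\sg_n(z,v)v_n\big)=v_1+\dots+v_n ,
\end{equation}
and the Taylor series of $\sg_j$ at $v=0$ is $e^{X_j}$ with $X_j\in\widehat\fH$.
\end{proposition}

\begin{proof}
We first solve \eqref{eq:normal} formally. Suppose that $X_1,\dots,X_n\in\fH$ solve it up to degree $k$. By Lemma~\ref{lem:trees}, the choice $X_j=0$ does so for $k=2$. The error of degree $k+1$ lies in $\cT_+$. By Lemma~\ref{lem:key} it equals $-\sum_jX_{j,k}v_j$ with $X_{j,k}\in\fH$ of degree $k$. Replacing $X_j$ by $X_j+X_{j,k}$ removes this error and does not affect lower degrees. This constructs $X_j\in\widehat\fH$.

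By Borel's lemma, choose smooth $\tilde\sg_j$ with Taylor series $e^{X_j}$. Then
\[
r(v):=U(\tilde\sg_1v_1,\dots,\tilde\sg_nv_n)-\sum_jv_j
\]
vanishes to infinite order at $v=0$. We have $r=\sum_jr_jv_j$, where the endomorphisms $r_j(v)=\int_0^1(\partial_{v_j}r)(tv)\,dt$ also vanish to infinite order. The map $\Xi(v)=\big((1+r_j(v))v_j\big)_j$ is a local diffeomorphism that agrees with the identity to infinite order. Its components add up to $U(\tilde\sg_1v_1,\dots,\tilde\sg_nv_n)$. Hence $\sg_j:=\big(\tilde\sg_j(1+r_j)^{-1}\big)\circ\Xi^{-1}$ satisfies \eqref{eq:normal} and has the same Taylor series as $\tilde\sg_j$.
\end{proof}

For $n=2$ and $\tau=\tau_1=\tau_2=\frac12$, the first terms are
\begin{equation}\label{eq:first}
U=u_1+u_2-\tfrac1{24}R(u_1,u_2)(u_1-u_2)+\dotsb,\qquad X_1=\tfrac1{24}R(v_1,v_2)+\dotsb,\qquad X_2=-\tfrac1{24}R(v_1,v_2)+\dotsb .
\end{equation}

From now on we parametrize chains by $(z,v)$, with $u_j=\sg_j(z,v)v_j$. We define
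\begin{equation}\label{eq:Phi}
\Phi_j(z,v,p):=\big(z_j,\ \J{z_j}{z}(p\circ\sg_j^{-1})\big)\in T^*M .
\end{equation}

\subsection{Symbol estimates}

The estimates in this subsection are local and concern scalar symbols. We fix a local frame of $TM$, so that $v$ ranges over a small ball in $\mathbb R^{nd}$. If $\delta>0$, we also fix an integer $J$ with $J\delta\ge1$.

\begin{lemma}\label{lem:transport}
Let $\Phi$ be one of the maps \eqref{eq:Phi} and let $a\in\Sigma^m$. Let $W$ be a product of $k$ operators of the form $\nabla_Y$ or $\partial_{v^\mu}$ and of $l$ operators $h\partial_\eta$. Then
\begin{align}
|W(a\circ\Phi)|&\le C\|a\|_{m,k+l}\,\lambda^{m+\delta'k-\rho l},\label{eq:est1}\\
|W(a\circ\Phi)|&\le C\|a\|_{m,Jk+l}\,\lambda^{m+\delta k-\rho l}\,(1+\lambda^\delta|v|)^{Jk}\qquad\text{if }\delta>0.\label{eq:est2}
\end{align}
\end{lemma}

\begin{proof}
For small $v$, the map $\Phi_v=\Phi(\cdot,v,\cdot)$ is a local vector bundle automorphism of $T^*M$, and $\Phi_0$ is the identity. In particular, $\lambda\circ\Phi_v$ is comparable to $\lambda$. On functions of $(z,v,p)$ we have
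\begin{equation}\label{eq:intertwine}
\nabla_Y\Phi^*=\Phi^*V,\qquad \partial_{v^\mu}\Phi^*=\Phi^*(\partial_{v^\mu}+V'),\qquad \partial_\eta\Phi^*=\Phi^*\partial_{\eta'} .
\end{equation}
Here $V,V'$ are linear vector fields and $\eta'$ is a one-form, all depending smoothly on $v$. Iterating \eqref{eq:intertwine} and using \eqref{eq:crude} gives \eqref{eq:est1}.

By \eqref{eq:taylor}, the Taylor series in $v$ of the operator $\Phi_v^*$ is
\[
e^{-L_{X}}\sum_{k\ge0}\frac1{k!}\,s^{\mu_1}\cdots s^{\mu_k}(\nabla^k)_{\mu_1\dots\mu_k},
\]
where $X=X_j$ and $s=s_j=O(|v|)$. In view of \eqref{eq:Hweight},
\begin{equation}\label{eq:filtered}
\Phi_v^*\sim1+\sum_{\beta\ne0}v^\beta P_\beta,\qquad P_\beta\in\cD_{|\beta|}.
\end{equation}
The formal inverse has the same property. Hence the coefficients of $v^\beta$ in $V=(\Phi_v^*)^{-1}\nabla_Y\Phi_v^*$ and in $V'=(\Phi_v^*)^{-1}(\partial_{v^\mu}\Phi_v^*)$ lie in $\cD_{|\beta|+1}$. Taylor's formula now writes each of $V,V'$ as
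\[
\sum_{|\beta|\le J-1}v^\beta Q_\beta .
\]
For $|\beta|<J-1$ we have $Q_\beta\in\cD_{|\beta|+1}$. For $|\beta|=J-1$, the operator $Q_\beta$ is a linear vector field depending smoothly on $v$. Since $\delta'<1\le J\delta$, in both cases $Q_\beta$ and its $v$-derivatives raise the order by at most $(|\beta|+1)\delta$ and involve at most $J$ derivatives.

By induction on the length of $W$, it follows that
\[
W\Phi^*a=\sum_{|\beta|\le Jk}v^\beta\,\Phi^*a_\beta,\qquad a_\beta\in\Sigma^{m+(k+|\beta|)\delta-\rho l}.
\]
Here $a_\beta$ depends smoothly on $v$ and involves at most $Jk+l$ derivatives of $a$. Note that when $\partial_{v^\mu}$ falls on $v^\beta$, the sum $k+|\beta|$ is unchanged. This proves \eqref{eq:est2}.
\end{proof}

For a function $f(z,v,p_1,\dots,p_n)$ with compact support in $v$, define
\begin{align}
I[f](z,p)&=\iint e^{-\frac ihq\cdot v}f(z,v,p+q_1,\dots,p+q_n)\,\frac{dv\,dq}{(2\pi h)^{nd}},\label{eq:I}\\
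I_r[f](z,p)&=\frac{(-i)^r}{r!}\Big(\sum_{j=1}^n\partial_{v_j}\cdot\partial_{p_j}\Big)^rf\,\Big|_{v=0,\ p_1=\dots=p_n=p},\label{eq:Ir}
\end{align}
where $q\in(T_z^*M)^n$ and the $v$-integral is taken first.

\begin{proposition}\label{prop:osc}
Let $\delta>0$, $a_j\in\Sigma^{m_j}$ and $m=\sum_jm_j$. Let $f=\Lambda(z,v)\prod_ja_j(\Phi_j(z,v,p_j))$, where $\Lambda$ is smooth, independent of $h$, and supported where $v$ is small. Then for all $N,k\ge0$,
\begin{equation}\label{eq:tame}
\Big\|I[f]-\sum_{r<N}h^rI_r[f]\Big\|_{m-N(\rho-\delta),\,k}\le C\sum_{l_1+\dots+l_n\le Ak+B}\ \prod_{j=1}^n\|a_j\|_{m_j,l_j}.
\end{equation}
The integer $A$ depends only on $\rho$, $\delta$ and $J$, and $B$ is independent of $k$. The constants $B$ and $C$ are uniform for $m_j$ in bounded sets.
\end{proposition}

\begin{proof}
The phase and the measure in \eqref{eq:I} are invariant under simultaneous parallel transport of $v$ and $q$. Thus $\nabla_YI[f]=I[\widetilde\nabla_Yf]$, where $\widetilde\nabla_Y$ differentiates along the parallel transport of all the variables $v,p_1,\dots,p_n$. On each factor of $f$, it acts as $\nabla_Y$ plus a combination of the $\partial_{v^\mu}$ with smooth coefficients. Likewise, $\partial_\eta$ passes under the integral as the sum of the vertical derivatives in $p_1,\dots,p_n$. The same rules hold for $I_r$. The convergence needed to differentiate under the integral follows from the estimate for large $q$ below.

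Let $W$ be a product of $k_1$ operators $\nabla_Y$ and $k_2$ operators $h\partial_\eta$, with $k_1+k_2\le k$. Let $f_W$ be the corresponding derivative of $f$, and put $w=m+\delta k_1-\rho k_2$. We must show that
\[
I[f_W]-\sum_{r<N}h^rI_r[f_W]=O(\lambda^{w-N(\rho-\delta)}),
\]
and count the derivatives of the $a_j$ that are used. Split the integral with a cut-off $\phi(q/\langle p\rangle)$, where $\phi(q)=1$ for $|q|\le\frac14$ and $\phi(q)=0$ for $|q|\ge\frac12$.

\emph{Large $q$.} On the support of $1-\phi$, put $t=|q|/h\ge\lambda/4$. Then $1\le\langle p+q_j\rangle/h\le Ct$. With $m^*=\sum_j|m_j|$, the estimate \eqref{eq:est1} gives $|\partial_v^\beta f_W|\le Ct^{m^*+k+\delta'|\beta|}$. After $\ell$ integrations by parts in $v$, this part of the integral is bounded by
\[
C\int_{t\ge\lambda/4}t^{m^*+k-(1-\delta')\ell}\,d(q/h)\le C\lambda^{-m^*-k-N}\le C\lambda^{w-N(\rho-\delta)},
\]
where $\ell$ is the least integer with $(1-\delta')\ell>2m^*+2k+N+nd$. In total, $k+\ell$ derivatives fall on the symbols.

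\emph{Small $q$.} On the support of $\phi$, each $\langle p+q_j\rangle$ is comparable to $\langle p\rangle$. Substitute $v=\lambda^{-\rho}v'$ and $q=h\lambda^\rho q'$, and let $\tilde f(v',q')$ be the amplitude $\phi f_W$ in the new variables. It has compact support in $q'$, and the integral becomes
\[
\mathcal I[\tilde f]=(2\pi)^{-nd}\iint e^{-iq'\cdot v'}\tilde f\,dq'\,dv' .
\]
Since $\delta\le\rho\le1$, the estimate \eqref{eq:est2} yields
\begin{equation}\label{eq:scaled}
|\partial_{v'}^\beta\partial_{q'}^\alpha\tilde f|\le C\lambda^{w-(\rho-\delta)|\beta|}\langle v'\rangle^{J(k+|\beta|)} .
\end{equation}
This uses at most $J(k+|\beta|)+|\alpha|$ derivatives of the symbols in total. The growth in $v'$ does not depend on $\alpha$.

Expand $\tilde f$ in $v'$ at $0$, with integral remainder $\sum_{|\beta|=N}v'^\beta\tilde f_\beta$. Under $\mathcal I$, the factor $v'^\beta$ may be replaced by $(-i\partial_{q'})^\beta$, and a function of $q'$ alone is mapped to its value at $0$. The Taylor polynomial therefore contributes exactly $\sum_{r<N}h^rI_r[f_W]$. The remainder contributes $\mathcal I[f']$ with $f'=\sum_{|\beta|=N}(-i\partial_{q'})^\beta\tilde f_\beta$; for $N=0$ we put $f'=\tilde f$. Integration by parts gives
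\[
\mathcal I[f']=\mathcal I\Big[\langle q'\rangle^{-2nd}(1-\Delta_{v'})^{nd}\big(\langle v'\rangle^{-2\ell}(1-\Delta_{q'})^\ell f'\big)\Big].
\]
Let $\ell$ be the least integer with $2\ell>J(k+N+2nd)+nd$. By \eqref{eq:scaled}, the integral converges absolutely and is $O(\lambda^{w-N(\rho-\delta)})$. At most $J(k+N+2nd)+N+2\ell$ derivatives are used.

Thus \eqref{eq:tame} holds for any integer $A\ge\max\big(2J,\,1+2/(1-\delta')\big)$.
\end{proof}

\subsection{Star product}

Let $a_j\in\cS^{m_j}_{\rho,\delta}(M;E_j,E_{j-1})$ for $1\le j\le n$. Let $\Op_j$ be the quantization with data $(\tau_j,\kappa_j,\chi)$. Put $z_0=z_{n+1}=z$, and define the transported symbols and the holonomies
\[
a_j^\sharp(z,v,p)=\J{z}{z_j}\,a_j(\Phi_j(z,v,p))\,\J{z_j}{z},\qquad
\mathbb H_j(z,v)=\J{z}{z_j}\;\J{z_j}{x_j}\;\J{x_j}{z_{j+1}}\;\J{z_{j+1}}{z}\in\End(E_j)_z ,
\]
the latter for $0\le j\le n$. Define also
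\[
\Lambda(z,v)=\frac{1}{\kappa(x_0,x_n)}\,\bigg|\frac{du\,d\mu(x_1)\cdots d\mu(x_{n-1})}{dv}\bigg|\ \prod_{j=1}^n\frac{(\chi\kappa_j)(x_{j-1},x_j)}{|\det(\J{z_j}{z}\sg_j)|},
\]
where the determinants refer to the measures on the tangent spaces. We take the support of $\chi$ so small that $\Lambda$ is supported where all the preceding constructions are valid.

\begin{proposition}\label{prop:product}
Let $\Op$ have data $(\tau,\kappa,\chi')$, where $\chi'=1$ at all endpoints $(x_0,x_n)$ of chains in the support of $\Lambda$. Then $\Op_1(a_1)\cdots\Op_n(a_n)=\Op(c)$, where
\begin{equation}\label{eq:product}
c=I[f],\qquad f=\Lambda\,\mathbb H_0\,a_1^\sharp(z,v,p_1)\,\mathbb H_1\cdots a_n^\sharp(z,v,p_n)\,\mathbb H_n .
\end{equation}
Moreover, $c\in\cS^m_{\rho,\delta}$ with $m=\sum_jm_j$, and for all $N$,
\begin{equation}\label{eq:remainder}
c-\sum_{r<N}h^rI_r[f]\in h^{N(\rho-\delta)}\cS^{m-N(\rho-\delta)}_{\rho,\delta}.
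\end{equation}
\end{proposition}

\begin{proof}
After multiplication by powers of $h$, we may take $a_j\in\Sigma^{m_j}$. In local trivializations, the entries of $f$ are finite sums of scalar amplitudes as in Proposition~\ref{prop:osc}. This gives $c\in\Sigma^m$ and \eqref{eq:remainder} when $\delta>0$.

By \eqref{eq:filtered} and \eqref{eq:comm}, the entries of $I_r[f]$ are finite sums of terms
\begin{equation}\label{eq:structure}
T(z)\prod_{j=1}^n D_j\partial_p^{\alpha_j}a_j,\qquad D_j\in\cD_{k_j},\qquad \sum_jk_j\le r,\qquad \sum_j|\alpha_j|=r,
\end{equation}
where $T$ is a smooth function on $M$ and $a_j$ stands for an entry of the symbol. Hence $h^rI_r[f]\in\Sigma^{m-r(\rho-\delta)}$, also when $\delta=0$.

Now let $\delta=0$. To estimate a derivative of \eqref{eq:remainder} containing $k$ horizontal factors, apply the result for type $(\rho,\rho/2)$ with $N'=2N+k$ in place of $N$. That remainder satisfies the required bound, and so do the terms $h^rI_r[f]$ with $N\le r<N'$. This proves the estimates for $\delta=0$.

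It remains to identify the operator. Suppose first that the $a_j$ have compact support in $p$. The product then has the smooth kernel
\[
K(x_0,x_n)=\int K_{a_1}(x_0,x_1)\cdots K_{a_n}(x_{n-1},x_n)\,d\mu(x_1)\cdots d\mu(x_{n-1}).
\]
By Fourier inversion, it equals $\Op(c)$ with
\[
c(z,p)=\int e^{\frac ihp\cdot u}\,\kappa(x_0,x_n)^{-1}\,\J{z}{x_0}K(x_0,x_n)\,\J{x_n}{z}\,du .
\]
Change variables from $(u,x_1,\dots,x_{n-1})$ to $v$. By \eqref{eq:normal}, $u=\sum_jv_j$. In the integral defining the $j$th kernel, substitute $\J{z_j}{z}(p_j\circ\sg_j^{-1})$ for the momentum. This gives
\[
\hat a_j\big(z_j,\J{z_j}{z}\sg_jv_j\big)=\frac1{|\det(\J{z_j}{z}\sg_j)|}\int a_j(\Phi_j(z,v,p_j))\,e^{-\frac ihp_j\cdot v_j}\frac{dp_j}{(2\pi h)^d}.
\]
The total phase is $\sum_j(p-p_j)\cdot v_j$, and \eqref{eq:product} follows with $q_j=p_j-p$.

In general, multiply the $a_j$ by cut-offs to $|p|\le t$, chosen bounded in $\cS^0_{1,0}$, and let $t\to\infty$. The resulting symbols $c$ remain bounded in their class. They converge to $I[f]$ by dominated convergence, after the integrations by parts used for large $q$. Proposition~\ref{prop:basic}(i) allows us to pass to the limit.
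\end{proof}

We can now state the main result.

\begin{theorem}[Star product]\label{thm:star}
Let $\nabla$ be torsion-free, let $(\rho,\delta)$ satisfy \eqref{eq:range}, and fix a quantization \eqref{eq:kernel}. Let $a\in\cS^{m_1}_{\rho,\delta}(M;F,G)$ and $b\in\cS^{m_2}_{\rho,\delta}(M;E,F)$.
\begin{itemize}
\item[(i)] There is a symbol $a\star b\in\cS^{m_1+m_2}_{\rho,\delta}(M;E,G)$, unique modulo negligible symbols, such that $\Op(a)\Op(b)-\Op(a\star b)$ is negligible. It is given by \eqref{eq:product} with $n=2$.
\item[(ii)] For every $N$,
\[
a\star b-\sum_{r<N}h^r(a\star b)_r\in h^{N(\rho-\delta)}\,\cS^{m_1+m_2-N(\rho-\delta)}_{\rho,\delta}(M;E,G),
\]
where
\[
(a\star b)_r=\frac{(-i)^r}{r!}\big(\partial_{v_1}\cdot\partial_{p_1}+\partial_{v_2}\cdot\partial_{p_2}\big)^r\Big[\Lambda\,\mathbb H_0\,a^\sharp(z,v,p_1)\,\mathbb H_1\,b^\sharp(z,v,p_2)\,\mathbb H_2\Big]_{v=0,\ p_1=p_2=p}.
\]
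\item[(iii)] The coefficient $(a\star b)_r$ is a finite sum of contractions of
\[
\nabla^{k}\partial_p^{\,l}a\otimes\nabla^{k'}\partial_p^{\,l'}b,\qquad l+l'=r,\qquad k+k'\le r,
\]
with smooth tensor fields on $M$. These fields do not depend on $p$, $h$, $\rho$ or $\delta$.
\end{itemize}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:basic}, changing the cut-offs alters both sides only by negligible operators, and the symbol is unique modulo negligible symbols. Parts (i) and (ii) are therefore Proposition~\ref{prop:product} with $n=2$. Part (iii) follows from \eqref{eq:structure} and a partition of unity on $M$.
\end{proof}

The case $n=1$ of Proposition~\ref{prop:product} gives the following.

\begin{corollary}
Modulo negligible operators, the space $\Op(\cS^m_{\rho,\delta})$ does not depend on $\tau$ or $\kappa$.
\end{corollary}

\subsection{Coefficients of the expansion}

The proofs of Lemmas~\ref{lem:trees} and~\ref{lem:key} and of Proposition~\ref{prop:normal} give a finite recursion for the Taylor coefficients of the maps $\Phi_j$. The $X_j$ are not unique, but the operators $(a\star b)_r$ are, because they are determined by $h$-independent symbols of type $(1,0)$. For the Weyl quantization of \cite{AMOPS} and $r\le3$, they are thus the coefficients in \cite[Prop.~3.3]{AMOPS}. Those formulas contain terms $R\cdot p$, which by Theorem~\ref{thm:star}(iii) can be eliminated.

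To illustrate this, let lower indices denote covariant horizontal derivatives and upper indices vertical derivatives. Let $E_{\mu\nu},F_{\mu\nu},G_{\mu\nu}$ be the bundle curvatures, and put $\mathcal Q_\mu=\partial_{p_\nu}[\nabla_\mu,\nabla_\nu]$. The Ricci identity gives
\[
R^\beta{}_{\alpha\mu\nu}\,p_\beta\,b^{\alpha\nu}=\mathcal Q_\mu b+R_{\mu\nu}b^\nu-F_{\mu\nu}b^\nu+b^\nu E_{\mu\nu},
\]
and similarly for $a$. Inserting this in \cite[Prop.~3.3]{AMOPS}, we find
\begin{align*}
(a\star b)_0={}&ab,\qquad\qquad (a\star b)_1=\tfrac i2(a_\mu b^\mu-a^\mu b_\mu),\\
(a\star b)_2={}&-\tfrac18\big(a_{\mu\nu}b^{\mu\nu}-2a_\mu^\nu b^\mu_\nu+a^{\mu\nu}b_{\mu\nu}\big)-\tfrac1{24}\big(a^\mu\,\mathcal Q_\mu b+(\mathcal Q_\mu a)\,b^\mu\big)\\
&+\tfrac{1-2\gamma}6R_{\mu\nu}a^\mu b^\nu-\tfrac16\big(G_{\mu\nu}a^\mu b^\nu+a^\mu F_{\mu\nu}b^\nu+a^\mu b^\nu E_{\mu\nu}\big).
\end{align*}
The terms containing $\mathcal Q_\mu$ are those produced by \eqref{eq:first}.

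\begin{remark}
For $h=1$, $\tau=0$ and Safarov's weight $\kappa$, the coefficient $(a\star b)_r$ is the sum of those terms of Safarov's formula \cite[Thm.~3.7]{MS} that lower the degree of homogeneity in $p$ by $r$. Indeed, both expansions hold for symbols of type $(1,0)$. With its terms grouped in this way, his formula is therefore valid for every torsion-free connection and all $0\le\delta<\rho\le1$. In particular, the cancellations noted in \cite[Rem.~4.7]{MS} occur for all symbols of these classes.
\end{remark}

\section{Boundedness of the Weyl quantization}\label{sec:L2}

We define $L^2$ norms using arbitrary positive definite fiber metrics.

\begin{theorem}[Calder\'on--Vaillancourt theorem]\label{thm:L2}
Let $\nabla$ be torsion-free and let $(\rho,\delta)$ satisfy \eqref{eq:range}. For $a\in\cS^0_{\rho,\delta}(M;E,F)$, the operator $\Op(a)$ is bounded from $L^2_{\mathrm{comp}}(E)$ to $L^2_{\mathrm{loc}}(F)$, uniformly in $h$.
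\end{theorem}

At $\delta=\rho$ the expansion gains nothing, so the usual square root construction is not available. We estimate high powers of the operator instead. The loss of derivatives in \eqref{eq:tame} is compensated by the next lemma, which is proved in Appendix~\ref{app:decomp}.

\begin{lemma}\label{lem:decomp}
Let $M$ be a torus with a torsion-free connection, and let $0<\rho=\delta<1$, $J\rho\ge1$, $r\in\mathbb N$ and $0\le s\le d+1$. Every real $a\in\Sigma^{-s}$ is a sum $a=\sum_{i\ge0}a_i$ of real symbols with
\[
\|a_i\|_{-s,l}\le C_{r,l}\,2^{i(l-r)}\,\|a\|_{-s,Jr}\qquad\text{for all }l\ge0 .
\]
The constants do not depend on $s$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:L2}]
We have $\cS^0_{\rho,\delta}\subset\cS^0_{\rho',\rho'}$ for any $\rho'\in[\delta,\rho]\cap(0,1)$, so we may assume $0<\rho=\delta<1$. By Proposition~\ref{prop:basic}(ii) and a partition of unity, it suffices to work in a small coordinate ball. We regard this ball as part of a torus and extend $\nabla$ to a torsion-free connection on the torus.

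In local trivializations, the entries of the kernel are sums of scalar kernels \eqref{eq:kernel} multiplied by smooth functions. The proof of Proposition~\ref{prop:product} allows the $\kappa_j$ to be arbitrary smooth functions. Its case $n=1$ thus reduces the problem to scalar symbols on the torus, with $\tau=\frac12$, $\kappa=1$ and a real symmetric cut-off $\chi$. Real symbols then give symmetric operators. Below, operator norms include the supremum over $h$.

Let $A$ be the constant in Proposition~\ref{prop:osc}. Fix a power of two $n>AJ$, and then cut-offs $\chi,\chi'$ as in Proposition~\ref{prop:product}. Let $B$ be the constant in \eqref{eq:tame} for this $n$, for $N=0$ and for $|m_j|\le d+1$. Choose an integer $r>\max(B,d)$ and put $k=Jr$. Then $k\rho>d$ and $Ak+B-nr\le-1$. For $s>0$, define
\[
M_s=\sup\big\{\|\Op(a)\|_{L^2\to L^2}:a\in\Sigma^{-s},\ \|a\|_{-s,k}\le1\big\}\in[0,\infty].
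\]
For $s\ge d+1$ the kernels are bounded by $Ch^{-d}\int\lambda^{-d-1}dp\le C$. Hence $M_s\le M_{d+1}<\infty$ for these $s$.

Let $0<s\le d+1$, and let $a$ be real with $\|a\|_{-s,k}\le1$. Decompose it by Lemma~\ref{lem:decomp}. By Proposition~\ref{prop:product}, $\Op(a_i)^n$ is the quantization with cut-off $\chi'$ of a symbol $c_i$. By \eqref{eq:tame},
\[
\|c_i\|_{-ns,k}\le C\,2^{i(Ak+B-nr)}\le C\,2^{-i}.
\]
Since $k\rho>d$, integration by parts in $p$ shows that replacing $\chi'$ by $\chi$ changes the kernel by a function bounded by $C\|c_i\|_{0,k}$. For a symmetric operator $P$ preserving $C^\infty$, repeated use of $\|P\psi\|^2\le\|P^2\psi\|\|\psi\|$ gives $\|P\|^n\le\|P^n\|$. Consequently,
\[
\|\Op(a_i)\|^n\le C\,(1+M_{ns})\,2^{-i}.
\]
The series $\sum_ia_i$ converges uniformly, so the kernels converge as distributions. Summing over $i$, and treating real and imaginary parts separately, we obtain
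\[
M_s\le C_0\,(1+M_{ns})^{1/n},\qquad 0<s\le d+1,
\]
with $C_0$ independent of $s$. Choose a finite $M^*\ge M_{d+1}$ with $C_0(1+M^*)^{1/n}\le M^*$. Induction on $j$ gives $M_s\le M^*$ for $s\ge(d+1)n^{-j}$, and hence for all $s>0$.

Finally, let $a\in\Sigma^0$. For $0<s\le1$ we have $\|\lambda^{-s}a\|_{-s,k}\le C\|a\|_{0,k}$. Letting $s\to0$ gives $\|\Op(a)\|\le CM^*\|a\|_{0,k}$.
\end{proof}

\section{Examples}\label{sec:ex}

\begin{example}[Thin mass shells]
Let $(M,g)$ be pseudo-Riemannian with its Levi-Civita connection, and let $e\in\mathbb R$ and $f\in C_{\mathrm c}^\infty(\mathbb R)$. Let $b$ be a compactly supported section of $\operatorname{Hom}(E,F)$ over $T^*M$. Horizontal derivatives annihilate $g^{\mu\nu}p_\mu p_\nu$, so
\[
a=b(z,p)\,f\Big(\frac{g^{\mu\nu}p_\mu p_\nu-e}{h^{1-\rho}}\Big)\in\cS^0_{\rho,0}.
\]
Theorems~\ref{thm:star} and~\ref{thm:L2} therefore apply to shells of width $h^\sigma$ for all $0\le\sigma<1$. The condition $\rho>1/3$ would allow only $\sigma<2/3$. Multiplying $a$ by a function on $M$ that varies on the scale $h^\rho$ gives symbols of the endpoint type $(\rho,\rho)$.
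\end{example}

The next three examples show that no condition in \eqref{eq:range} can be dropped. They reflect familiar features of the flat calculus.

\begin{example}[Failure for $\delta>\rho>0$]\label{ex:flat}
Let $M=\mathbb R$ with the usual Weyl quantization, and let $\phi\in C^\infty_{\mathrm c}(\mathbb R)$ be real and even with $\phi(0)=1$. Put $\nu=h^{\rho-\delta}$, $X=x/h^\rho$ and $P=p/h^{1-\delta}$. Then
\[
a=\phi(X)\phi(P)\,e^{2i\nu XP}\in\cS^0_{\rho,\delta}.
\]
The integral formula for the Moyal product and stationary phase give, as $h\to0$,
\[
(a\star\bar a)(0,0)=\frac{\nu^2}{\pi^2}\int\phi(X)\phi(P)\phi(Y)\phi(Q)\,e^{2i\nu(X-Y)(P+Q)}\,dX\,dP\,dY\,dQ\sim\frac\nu\pi\,\|\phi\|_{L^2}^4 .
\]
Thus $a\star\bar a$ is unbounded.
\end{example}

\begin{example}[Failure for $\rho=\delta=1$]
This is a variant of Ching's example \cite{Chi}. On $\mathbb R/2\pi\mathbb Z$ with $h=1$, let
\[
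a=\sum_{j\ge1}e^{i2^{j+1}x}\,\phi(2^{-j}p-1),
\]
with $\phi$ as above and supported in $(-\frac14,\frac14)$. Then $a\in\cS^0_{1,1}$, but its Weyl quantization maps the constant function $1$ to $\sum_j(1+o(1))e^{i2^{j+1}x}\notin L^2$. Hence $\Op(a)$ is unbounded, and the quadratic form of $\Op(\bar a)\Op(a)$ is infinite on a smooth function.
\end{example}

\begin{example}[The case $\rho=0$]
On $\mathbb R$, the symbol $e^{ipt/h}$ lies in $\cS^0_{0,0}$, and its kernel is $\chi(x,y)$ times the Dirac measure on $y-x=t$. The quantization therefore depends on $\chi$ even modulo smoothing operators, so the calculus is no longer well defined.
\end{example}

The last example shows that the hypothesis on the torsion is needed.

\begin{example}[Torsion]
Let $M$ be the three-dimensional Heisenberg group, with $[e_1,e_2]=e_3$. Equip it with Haar measure and the connection for which left-invariant vector fields are parallel, and take $\kappa=1$. Left-invariant symbols $a(p_1,p_2,p_3)$ have vanishing horizontal derivatives, and their kernels compose by group convolution. On the plane $p_3=1$, their star product is therefore the Moyal product in $(p_1,p_2)$ with parameter $\pm h$. For $0<\rho<1/2$,
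\[
a=\phi(p_1/h^\rho)\,\phi(p_2/h^\rho)\,\phi(p_3-1)\,e^{2ip_1p_2/h}\in\cS^0_{\rho,0}.
\]
The computation of Example~\ref{ex:flat}, with $\nu=h^{2\rho-1}$, shows that $(a\star\bar a)(0,0,1)$ is unbounded. So Theorem~\ref{thm:star}(i) fails for this connection whenever $0\le\delta\le\rho$ and $0<\rho<1/2$.
\end{example}

\appendix
\section{Details on geodesic polygons and on the decomposition of symbols}\label{app}

\subsection{Proof of Lemma~\ref{lem:trees}}\label{app:trees}

Fix $z$. We use normal coordinates $\xi\in T_zM$ and the frame obtained by radial parallel transport. Let $\theta_\xi(\zeta)\in T_zM$ and $\omega_\xi(\zeta)\in\End(T_zM)$ be the solder form and the connection form at $\xi$, evaluated on $\zeta$. In this frame the curvature has the Taylor series $\mathcal R_\xi\sim\sum_k\frac1{k!}\nabla^k_{\xi\dots\xi}R$. Integrating Cartan's structure equations along rays, and using that the torsion vanishes, we get
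\[
\omega_\xi(\zeta)=\int_0^1\mathcal R_{t\xi}\big(\xi,\theta_{t\xi}(t\zeta)\big)\,dt,\qquad
\theta_\xi(\zeta)=\zeta+\int_0^1\omega_{t\xi}(t\zeta)\,\xi\,dt .
\]
By induction on the degree, the Taylor series of $\omega_\xi(\zeta)$ and $\theta_\xi(\zeta)-\zeta$ lie in $\widehat\fH$ and $\widehat\cT_+$, formed with the variables $\xi,\zeta$. By the Neumann series, that of $\theta_\xi^{-1}(\zeta)-\zeta$ lies in $\widehat\cT_+$ as well.

A geodesic whose velocity has frame components $\zeta(t)$ satisfies
\[
\dot\xi=\theta_\xi^{-1}(\zeta),\qquad \dot\zeta=-\omega_\xi(\dot\xi)\,\zeta .
\]
The linear part of this system is $\dot\xi=\zeta$, $\dot\zeta=0$, and all higher terms are trees. Solving it degree by degree in the initial data shows that the double exponential map (cf.~\cite{Gav})
\[
\mathcal E(\xi,\zeta):=\exp_z^{-1}\big((z+\xi)+\mathbb J\zeta\big)=\xi+\zeta-\tfrac16R(\xi,\zeta)\xi-\tfrac13R(\xi,\zeta)\zeta+\dotsb
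\]
has its Taylor series in $\xi+\zeta+\widehat\cT_+$.

Write $x_j=z+w_j$, so that $w_0=-\tau u$ and $w_n=(1-\tau)u$. The relations defining $s_j$ and $u_j$ are
\[
\mathcal E(s_j,-\tau_ju_j)=w_{j-1},\qquad \mathcal E\big(s_j,(1-\tau_j)u_j\big)=w_j,\qquad 1\le j\le n .
\]
Given $u_1,\dots,u_n$, these are $2n$ equations for $u,w_1,\dots,w_{n-1},s_1,\dots,s_n$. The linearized system has constant scalar coefficients and the unique solution
\[
u=\sum_ju_j,\qquad w_j=-\tau u+u_1+\dots+u_j,\qquad s_j=w_{j-1}+\tau_ju_j .
\]
The implicit function theorem gives a smooth solution, and the map $(u_j)\mapsto(u,w_1,\dots,w_{n-1})$ is a local diffeomorphism. The Taylor series of the solution is obtained by iteration, which uses only linear combinations and substitutions of trees into trees. This proves the lemma. Carrying out the first iteration gives \eqref{eq:first}. \qed

\subsection{Proof of Lemma~\ref{lem:decomp}}\label{app:decomp}

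We mollify along the flows of weighted commutators, in the manner of Nagel--Stein--Wainger \cite{NSW}. Use the coordinate frame of the torus, and note that $J\ge2$. Let $Z=(Z_1,\dots,Z_L)$ be the following list of real vector fields on $T^*M$:
\begin{itemize}
\item $\lambda^{-j\rho}Y$, where $1\le j<J$ and $Y$ is an iterated bracket with $j$ entries from $\nabla_1,\dots,\nabla_d$;
\item $\lambda^{-J\rho}\nabla_\mu$ and $\lambda^{-J\rho}p_\sigma\partial_{p_\nu}$;
\item $\lambda^\rho h\,\partial_{p_\mu}$.
\end{itemize}
Each $Z_\nu$ preserves $\Sigma^m$, with a loss of at most $J$ derivatives. The list contains $\lambda^{-\rho}\nabla_\mu$ and $\lambda^\rho h\partial_{p_\mu}$. Writing $Z^\alpha$ for ordered products, we therefore have
\begin{equation}\label{eq:compare}
\|a\|_{-s,l}\le C\max_{|\alpha|\le l}\sup\lambda^s|Z^\alpha a|\le C'\|a\|_{-s,Jl}.
\end{equation}

Let $\mathcal B=\cS^0_{1,0}$. It contains $\lambda^{-t}$ for $t\ge0$, and $Z_\nu(\lambda^t\mathcal B)\subset\lambda^t\mathcal B$ for all real $t$. The bracket of two linear vector fields is linear, and the bracket of a linear and a vertical field is vertical. The fields $\nabla_\mu$ and $p_\sigma\partial_{p_\nu}$ span all linear vector fields over $C^\infty(M)$. It follows that each $[Z_\nu,Z_{\nu'}]$ is a combination of $Z_1,\dots,Z_L$ with coefficients in $\mathcal B$. All $Z$-derivatives of these coefficients are bounded uniformly in $h$.

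For $t\in\mathbb R^L$ with $|t|\le1$, put $T=\sum_\nu t_\nu Z_\nu$, and let $e^{\sigma T}$ denote pull-back by its flow. Since $|T\lambda|\le C\lambda$, the flow is complete and changes $\lambda$ by a bounded factor for $|\sigma|\le1$. Write $[T,Z]=\Omega Z$ with a matrix $\Omega=O(|t|)$. Let $\mathsf c(\sigma)$ solve
\[
\partial_\sigma\mathsf c=(e^{\sigma T}\Omega)\,\mathsf c,\qquad \mathsf c(0)=1,
\]
and put $\mathsf b(\sigma)=\int_0^\sigma\mathsf c$. The vector fields $e^{\sigma T}Ze^{-\sigma T}$ and $\mathsf cZ$ solve the same linear equation in $\sigma$, so they are equal. With Duhamel's formula, this gives
\begin{equation}\label{eq:flow}
e^{\sigma T}Z=\mathsf c\,Z\,e^{\sigma T},\qquad \partial_te^{\sigma T}=\mathsf b\,Z\,e^{\sigma T}.
\end{equation}

All $Z$- and $t$-derivatives of $\mathsf c^{\pm1}$ and $\mathsf b$ are uniformly bounded for $0\le\sigma\le1$. Indeed, suppose this holds up to order $l-1$. Then \eqref{eq:flow} bounds the derivatives of $e^{\sigma T}\Omega$ up to order $l$, and Gronwall's inequality gives the claim for order $l$. Moreover, $\mathsf b(1)=1+O(|t|)$ is uniformly invertible for $t$ in a small cube. On this cube, with $\sigma=1$,
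\begin{equation}\label{eq:exchange}
Z\,e^T=\mathsf b^{-1}\partial_te^T,\qquad \partial_te^T=\mathsf b\,\mathsf c^{-1}e^TZ .
\end{equation}

Let $\varphi$ be a tensor product of real one-dimensional test functions, supported in the cube. We choose each factor to have integral $1$ and vanishing moments of orders $1,\dots,r-1$. Put $\varphi_i(t)=2^{iL}\varphi(2^it)$ and
\[
a_0=\int\varphi_0\,e^Ta\,dt,\qquad a_i=\int(\varphi_i-\varphi_{i-1})\,e^Ta\,dt\quad(i\ge1).
\]
Then $\sum_ia_i=a$. Telescoping over the coordinates and using the moment conditions, we can write $\varphi_1-\varphi_0=\sum_\nu\partial_{t_\nu}^r\psi_\nu$ with test functions $\psi_\nu$ supported in the cube. For $i\ge1$, integrate by parts $r$ times and use the second identity in \eqref{eq:exchange}. This writes $a_i$ as a finite sum of terms
\[
2^{-(i-1)r}\int2^{(i-1)L}\,\psi_\nu(2^{i-1}t)\;\mathsf e\;e^T(Z^\beta a)\,dt,\qquad|\beta|\le r,
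\]
where $\mathsf e$ has bounded $Z$- and $t$-derivatives.

Now apply $Z^\alpha$. Whenever a factor $Z_\nu$ falls on $e^T(Z^\beta a)$, replace it by $t$-derivatives using the first identity in \eqref{eq:exchange}, and integrate by parts. Each such step costs at most $C2^i$. Hence
\[
\lambda^s|Z^\alpha a_i|\le C\,2^{i(|\alpha|-r)}\max_{|\beta|\le r}\sup\lambda^s|Z^\beta a| .
\]
The same argument, without the first integration by parts, applies to $a_0$. The lemma now follows from \eqref{eq:compare}. \qed

\end{document}
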